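# Three rooted computations suffice: a short proof of the 6-approximation for minimum-cost $k$-connected subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheriyan and Végh gave a 6-approximation for the minimum-cost $k$-vertex-connected spanning subgraph problem on $n\ge k^3(k-1)+k$ vertices. Their proof and its later refinements rest on iterative rounding of a set-pair linear program. We give a short proof without a linear program or rounding. The algorithm calls the Frank–Tardos rooted-connectivity algorithm three times. The first two calls produce $k$ vertices no two of which can be separated by fewer than $k$ vertices, and the third call uses them as roots. The proof needs only $n\ge 4k(k-1)+k$.

## 1. Introduction

Let $G=(V,E)$ be an undirected $k$-connected graph with $n$ vertices and nonnegative edge costs. Connectivity always means vertex connectivity. Let $\mathrm{opt}$ be the minimum cost of a $k$-connected spanning subgraph of $G$.

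**Theorem 1.** *If $n\ge 4k(k-1)+k$, then a $k$-connected spanning subgraph of cost at most $6\,\mathrm{opt}$ can be found in polynomial time.*

Since $4k(k-1)\le k^3(k-1)$ for every $k\ge1$, this contains the main theorem of Cheriyan and Végh [3, Theorem 1.1]. Their augmentation form [3, Theorem 1.2] follows by taking $G$ complete and giving the existing edges cost zero. The case $k=1$ is the minimum spanning tree problem, so we assume $k\ge2$.

### Previous results

| Source | Ratio | Range |
|---|---|---|
| Cheriyan and Végh [3] | $6$ | $n\ge k^3(k-1)+k$ |
| Fukunaga, Nutov and Ravi [7] | $6$ | $n\ge k(k-1)(k-1.5)+k$ |
| Nutov [10] | $4+2/\ell$ | $n\ge 2^{\ell-1}k^{2\ell+1}$ |
| Belgi and Nutov [1] | $23$ | all $n>k$ |

The first three papers follow one plan. Rooted-connectivity computations remove all small sets with fewer than $k$ neighbours, and iterative rounding finishes the job. The second phase needs the extreme-point theorem of Fleischer, Jain and Williamson [5], or a variant of it. That theorem is proved by uncrossing a basis of tight set-pair constraints and then counting tokens. The recent algorithm of [1] rounds the same linear program by a different method. It covers all $n$, with a larger ratio.

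### What is new

1. **Iterative rounding is replaced by one more rooted computation.** Once the small sets are gone, the graph has $k$ pairwise inseparable vertices (Lemma 4). Rooting at them makes it $k$-connected. This removes set-pairs, independence-free graphs, the linear program, the ellipsoid method, the cross-free basis and the token argument.
2. **The second root set comes from a shorter and sharper count** (Lemma 3). It lowers the threshold for ratio 6 from order $k^3$ to order $k^2$. The set is found by minimum cuts, so the fail-and-restart procedure of [3, 10] is not needed either.

Apart from Menger's theorem and minimum cuts, the only result we use without proof is the Frank–Tardos algorithm. It is also a black box in [3]. Sections 2–5 contain the whole proof of Theorem 1. Section 6, which is optional, shows that the same lemmas give Nutov's ratio $4+2/\ell$ for $n\ge k(4k-4)^\ell+k$.

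### Borrowed ideas

Lemma 2 is due to Khuller and Raghavachari [9]. Three rooted computations were used in [4], in a different way, to raise connectivity by one. The function $h$ in Section 3 and the uncrossing step there come from [3], and the auxiliary digraph adapts an idea of [7, 10].

Inseparable sets go back to Mader; see Carmesin, Diestel, Hamann and Hundertmark [2]. The statement of Lemma 4 can be extracted from the proof of [2, Theorem 4.2], which relies on lean tree-decompositions. We prove it directly by an uncrossing in the style of Gomory and Hu [8]. The search in Section 5 follows the block-finding algorithm of [2].

## 2. Preliminaries

Fix a graph $H$ on $V$. For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$. Put
$$\gamma(X)=|N(X)|,\qquad N[X]=X\cup N(X),\qquad X^*=V\setminus N[X].$$

Call $X$ **weak** if $X\ne\emptyset$ and $\gamma(X)<k$. In particular, $V$ is weak. Adding edges to $H$ never creates a weak set.

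Sets $X,Y$ are **apart** if they are disjoint and no edge joins them. This is equivalent to $Y\subseteq X^*$, and also to $X\subseteq Y^*$. We will use that $X\subseteq X^{**}$, that $(X\cup Y)^*=X^*\cap Y^*$, and that $\gamma(X^*)\le\gamma(X)$, which holds because $N(X^*)\subseteq N(X)$.

We also need two standard inequalities:
$$\gamma(X)+\gamma(Y)\ \ge\ \gamma(X\cap Y)+\gamma(X\cup Y),\tag{1}$$
$$\gamma(X)+\gamma(Y)\ \ge\ \gamma(X\cap Y^*)+\gamma(Y\cap X^*).\tag{2}$$
In each, a vertex counted on the right lies in $N(X)\cup N(Y)$, and a vertex counted twice on the right lies in $N(X)\cap N(Y)$.

**Theorem (Frank and Tardos [6]).** *Given a digraph with nonnegative arc costs, a vertex $r$ and an integer $k$, one can find in polynomial time a minimum-cost set of arcs containing $k$ internally vertex-disjoint paths from $r$ to every other vertex, if such a set exists.*

**Lemma 2.** *For $R\subseteq V$ with $|R|\ge k$, one can find in polynomial time a spanning subgraph $\mathrm{Root}(R)$ of $G$, of cost at most $2\,\mathrm{opt}$, in which every weak set meets $R$.*

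*Proof.* Replace each edge by two opposite arcs of the same cost. Add a new vertex $r$ with an arc of cost zero to each vertex of $R$. Run the Frank–Tardos algorithm, and return the edges of $G$ underlying the chosen arcs.

An optimal $k$-connected subgraph stays $k$-connected when $r$ is added and joined to $R$. By Menger's theorem, its arcs and the arcs leaving $r$ form a feasible solution. That solution costs $2\,\mathrm{opt}$.

Now let $X\subseteq V\setminus R$ and $v\in X$. On each of the $k$ paths from $r$ to $v$, take the first arc entering $X$. Its tail is neither $r$ nor $v$. These tails are therefore $k$ distinct vertices of $N(X)$, so $X$ is not weak. ∎

## 3. Few vertices lie in small weak sets

Put
$$h(X)=|X|+(k-1)\gamma(X),$$
and call a nonempty set $X$ **light** if $h(X)\le k(k-1)$. Every weak set with fewer than $k$ vertices is light. We work with light sets because $h$ can be minimized by a minimum cut.

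**Lemma 3.** *If every weak set of $H$ meets $R$, then at most $(4k-5)|R|$ vertices outside $R$ lie in light sets.*

*Proof.* Let $B$ be the set of these vertices. For $v\in B$, let $X_v$ minimize $h$ among all sets containing $v$. Then $X_v$ is light.

Put $d=k-\gamma(X_v)$. Lightness says $|X_v|\le(k-1)d$, so $d\ge1$. The set $X_v\setminus R$ contains $v$ and is not weak. Hence $k\le\gamma(X_v\setminus R)\le\gamma(X_v)+|X_v\cap R|$, that is, $d\le|X_v\cap R|$. It follows that
$$2|N[X_v]|-1\ \le\ 2(k-1)d+2(k-d)-1\ \le\ (4k-5)d\ \le\ (4k-5)|X_v\cap R|.\tag{3}$$

Form a digraph on $B$ with an arc $v\to u$ whenever $u\in N[X_v]\setminus\{v\}$. If distinct $u,v$ are nonadjacent in this digraph, then $X_u\cap X_v=\emptyset$. Indeed, $u\in X_u\cap X_v^*$ and $v\in X_v\cap X_u^*$. If $X_u$ and $X_v$ intersected, these two sets would have smaller total size than $X_u,X_v$. By (2) they would then have smaller total $h$, contradicting the choice of $X_u$ or $X_v$.

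Every nonempty digraph has a vertex $v$ whose in-degree is at most its out-degree. Pick such a $v$ and delete it together with its in- and out-neighbours. This deletes at most $2|N[X_v]|-1$ vertices. Repeat on the remaining digraph until nothing is left. The picked vertices are pairwise nonadjacent, so their sets $X_v$ are pairwise disjoint. Summing (3) over them gives $|B|\le(4k-5)|R|$. ∎

## 4. Without small weak sets there are $k$ inseparable vertices

A set $C$ **splits** $Z$ if $Z$ meets both $C$ and $C^*$. Call $Z$ **inseparable** if no weak set splits it. Equivalently, deleting fewer than $k$ vertices from $H$ never leaves two vertices of $Z$ in different components.

**Lemma 4.** *If every weak set of $H$ has at least $k$ vertices, then $H$ has an inseparable set of $k$ vertices.*

*Proof.* For sets $X,Y$ that are apart, an *$(X,Y)$-cut* is a set $C$ with $X\subseteq C$ and $Y\subseteq C^*$. It is *minimum* if $\gamma(C)$ is as small as possible. If $C$ is an $(X,Y)$-cut, then $C^*$ is a $(Y,X)$-cut with $\gamma(C^*)\le\gamma(C)$. So the minimum value is the same in both directions.

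A *core* is an inclusion-minimal weak set. Call a set *tight* if it is $V$, or if it is a minimum $(X,Y)$-cut for some cores $X,Y$ that are apart. Tight sets are weak, because $X$ is itself an $(X,Y)$-cut.

**Let $U$ be a smallest tight set, and let $A$ be a smallest weak subset of $U$.** By hypothesis $|A|\ge k$, so it suffices to show that $A$ is inseparable.

*Step 1. For every weak set $C$, either $\gamma(C\cap U)\le\gamma(C)$ or $\gamma(C^*\cap U)\le\gamma(C)$.*

This is trivial if $U=V$, so let $U$ be a minimum $(X,Y)$-cut for cores $X,Y$. Since $|Y|\ge k>\gamma(C)$, the set $Y$ meets $C$ or $C^*$. We can therefore choose $D\in\{C,C^*\}$ such that $Y$ meets $D^*$. Put $W=U\cup D$.

The set $W\cap Y^*$ is an $(X,Y)$-cut, so $\gamma(W\cap Y^*)\ge\gamma(U)$. The set $Y\cap W^*=Y\cap D^*$ is a nonempty subset of the core $Y$, so $\gamma(Y\cap W^*)\ge\gamma(Y)$. Now (2), applied to $W$ and $Y$, gives $\gamma(W)\ge\gamma(U)$. Then (1), applied to $D$ and $U$, gives $\gamma(D\cap U)\le\gamma(D)\le\gamma(C)$.

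*Step 2. No two weak subsets of $U$ are apart.*

Otherwise $U$ contains two cores $P,Q$ that are apart. Let $C$ be a minimum $(P,Q)$-cut; it is weak. Then $C\cap U$ is a $(P,Q)$-cut, and $C^*\cap U$ is a $(Q,P)$-cut. By Step 1, one of them is minimum, and hence tight. It misses $Q$ or $P$, so it is smaller than $U$, a contradiction.

*Step 3. No weak set splits $A$.*

Suppose a weak set $C$ splits $A$. Then $C\cap U$ and $C^*\cap U$ both split $A$, and one of them is weak by Step 1. So we may assume $C\subseteq U$.

The set $A'=A\cap C^*$ is a nonempty proper subset of $A$, so $\gamma(A')\ge k$. By (2), $\gamma(C\cap A^*)<k$. But $C\cap A^*$ lies in $U$ and is apart from $A$, so by Step 2 it is empty. Thus $C\subseteq N[A]$.

Also $N[A']\subseteq N[A]$, and $N[A']$ is disjoint from $C$ because $A'\subseteq C^*$. Hence
$$|C|+k\ \le\ |C|+|N[A']|\ \le\ |N[A]|\ <\ |A|+k .$$
So $C$ is a weak subset of $U$ smaller than $A$, a contradiction. ∎

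## 5. Proof of Theorem 1

### The algorithm

1. Choose any set $R_1$ of $k$ vertices. Let $H_1=\mathrm{Root}(R_1)$.
2. Choose a set $R_2$ of $k$ vertices that lie in no light set of $H_1$. Let $H_2=H_1\cup\mathrm{Root}(R_2)$.
3. Choose a set $R_3$ of $k$ vertices that is inseparable in $H_2$. Return $H_3=H_2\cup\mathrm{Root}(R_3)$.

### Correctness

By Lemmas 2 and 3, the light sets of $H_1$ cover at most $k+(4k-5)k=4k(k-1)\le n-k$ vertices. So $R_2$ exists.

Every weak set of $H_2$ meets $R_2$. It is therefore weak but not light in $H_1$, and so it has at least $k$ vertices. By Lemma 4, $R_3$ exists.

Suppose $|S|<k$ and $H_3-S$ is disconnected. Each component of $H_3-S$ is weak in $H_3$, so it meets $R_3$. Thus $S$ separates two vertices of $R_3$ in $H_3$, and hence in its subgraph $H_2$. This contradicts the choice of $R_3$. So $H_3$ is $k$-connected. By Lemma 2 it costs at most $3\cdot2\,\mathrm{opt}$.

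It remains to find $R_2$ and $R_3$ in polynomial time.

### Finding $R_2$

It suffices to compute $\min\{h(X):v\in X\}$ in $H_1$ for each vertex $v$. Build a network with a sink $t$ and two nodes $u^-,u^+$ for each $u\in V$. Its arcs are:

- $u^-\to u^+$ of capacity $k-1$, for each $u$;
- $u^+\to t$ of capacity $1$, for each $u$;
- $u^+\to w^-$ and $w^+\to u^-$ of infinite capacity, for each edge $uw$ of $H_1$.

Consider the cuts whose source side contains $u^+$ exactly for $u\in X$. The cheapest of them has capacity $|X|+(k-1)\gamma(X)=h(X)$. So a minimum $v^+$–$t$ cut gives the required value.

### Finding $R_3$

Search recursively in $H_2$, starting from $Z=V$. For each pair of nonadjacent vertices of $Z$, compute a minimum vertex cut between them in $H_2$. If $Z$ is inseparable, output $k$ of its vertices and halt.

Otherwise we obtain a weak set $C$ that splits $Z$. Every inseparable subset of $Z$ lies in $Z\setminus C$ or in $Z\setminus C^*$. Recurse on those of these two sets that have at least $k$ vertices. Since an inseparable $k$-set exists, the search finds one.

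Give a call on $Z$ the weight $|Z|-(k-1)$, which is at least $1$. The two sets above are proper subsets of $Z$, and they share at most $\gamma(C)\le k-1$ vertices. So the children of a call have total weight at most the weight of the call. The recursion therefore has at most $n$ levels, with at most $n$ calls on each. This proves Theorem 1. ∎

## 6. A by-product: ratio $4+2/\ell$

Nutov's averaging argument [10] combines directly with Lemmas 3 and 4.

**Theorem 5.** *Let $k\ge2$ and $\ell\ge1$ be integers. If $n\ge k(4k-4)^\ell+k$, then a $k$-connected spanning subgraph of cost at most $(4+2/\ell)\,\mathrm{opt}$ can be found in polynomial time.*

*Proof.* Fix an optimal solution. Let $w(v)$ be the total cost of its edges at $v$, and write $w(S)=\sum_{v\in S}w(v)$. Then $w(V)=2\,\mathrm{opt}$.

Modify Lemma 2 by giving cost zero to all arcs with head in $R$, and returning only the edges that underlie chosen arcs with head outside $R$. The resulting graph $\mathrm{Root}'(R)$ costs at most $w(V\setminus R)$. Every weak set still meets $R$, because the proof of that property used only arcs entering a set $X\subseteq V\setminus R$.

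Let $S_0$ be any set of $k$ vertices. Let $S_{i+1}$ be the union of $S_i$ and all light sets of $\mathrm{Root}'(S_i)$, computed by minimum cuts as in Section 5. By Lemma 3, $|S_i|\le k(4k-4)^i\le n-k$ for $i\le\ell$. For $0\le i<\ell$ put
$$J_i=\mathrm{Root}'(S_i)\cup\mathrm{Root}'(V\setminus S_{i+1}).$$

A weak set of $J_i$ meets $V\setminus S_{i+1}$. It is therefore weak but not light in $\mathrm{Root}'(S_i)$, and so it has at least $k$ vertices. The cost of $J_i$ is at most
$$w(V\setminus S_i)+w(S_{i+1})=2\,\mathrm{opt}+w(S_{i+1}\setminus S_i).$$
The $\ell$ sets $S_{i+1}\setminus S_i$ are disjoint, so the cheapest $J_i$ costs at most $(2+2/\ell)\,\mathrm{opt}$. Use it as $H_2$ in step 3 of the algorithm, which adds at most $2\,\mathrm{opt}$. ∎
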